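\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}
\begin{document}
\title{{\bf{\Large Sharp thresholds for $s$-wave holographic superconductor in massive gravity}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The critical temperature $T_c$ of the $s$-wave holographic superconductor in $d$-dimensional massive gravity is studied without approximating the eigenvalue problem, in the probe limit and with backreaction. Earlier estimates suggested that $T_c$ increases with the massive gravity couplings. For non-positive couplings, we prove that this law holds in the probe limit if and only if the scalar mass obeys $m^2\geq-(d-1)/8$. The same condition suffices for a large class of couplings of either sign. For the coupling $c_{d-2}$, the law holds at every scalar charge if and only if $m^2\geq0$. For non-positive couplings we also prove that $T_c$ is non-zero exactly when the $AdS_2$ Breitenlohner-Freedman bound is violated. We then turn to the nonlinear backreacted equations and show that no condensate of any amplitude exists when this bound is respected. This is proved in Einstein gravity, and in the $c_{d-2}$ model for $m^2\geq0$, with a related bound for general non-positive couplings. Finally, we obtain an exact window of charges in which massive gravity has a superconducting transition while Einstein gravity has no hairy black brane.
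\end{abstract}
\vskip 1cm

\section{Introduction}

\noindent The AdS/CFT correspondence \cite{mal,gkp,wit} turns questions about strongly coupled matter into questions about classical fields around a black hole. In a holographic superconductor, a charged scalar develops a source-free profile below a critical temperature $T_c$ \cite{gub,hhh1,hhh2}. This temperature is usually computed numerically, or estimated with a trial function in the Sturm-Liouville method \cite{siop}.

\noindent A transition is expected when the scalar violates the Breitenlohner-Freedman (BF) bound in the $AdS_2$ throat of the extremal black brane \cite{hhh2,dh}. In Einstein gravity this criterion was found numerically to be sharp in \cite{dh}, and it was analysed with an energy functional in \cite{dmrs}. For spherical horizons, growing modes and small hairy solutions have been constructed rigorously \cite{zh1,zh2}, with Hardy inequalities entering the linear analysis. These works concern a small scalar field. They do not exclude a large condensate reached through a first order transition.

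\noindent Massive gravity of the de Rham-Gabadadze-Tolley type \cite{drgt} adds momentum relaxation to such models \cite{vegh,dav,bt}, and superconductors in this theory were studied in \cite{zw,nam,xzw}. Our starting point is the work of Parai, Pal and Gangopadhyay \cite{ppg}. They used a one-parameter trial function in the probe limit, tabulated $T_c$ for a massless scalar in $d=4,5$, and concluded that $T_c$ increases with each massive gravity coupling.

\noindent Results on the closely related linear axion model \cite{aw} show that such a law cannot be universal. Non-monotonic critical temperatures were found numerically for $m^2=-2$ \cite{ag,kkp,bg}. A superconducting dome was inferred from the $AdS_2$ criterion in \cite{bg}, where the non-monotonic behaviour was left unexplained. Recently Yu \cite{yu} extended the exact zero mode of \cite{her}, at $d=5$ and $m^2=-4$, to axion branes, and proved that a nodeless condensate minimizes the free energy in the probe limit.

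\noindent In this paper we find the exact range of scalar masses in which the law of \cite{ppg} holds (Results 2 and 3), and we prove a no-hair theorem for the backreacted equations which reaches the linear threshold (Result 4). To our knowledge both are new, the second even in Einstein gravity. On the way we extend the linear criterion of \cite{dh,dmrs} to massive gravity, where it had served as a sufficient condition (Result 1).

\noindent The plan of the paper is the following. Section 2 sets up the model. Section 3 determines the charge densities for which a critical temperature exists. Section 4 treats its dependence on the couplings. Section 5 deals with condensates of finite amplitude, and we conclude in Section 6.

\section{Basic set up}

\noindent We take $d\geq4$, set the $AdS$ radius to one, and write $n=d-2$ and $N=d-1$. The action is that of \cite{ppg},
\begin{equation}
S=\int d^dx\sqrt{-g}\Big[R+nN+m_g^2\sum_{k=1}^4c_k\,\mathcal{U}_k-\frac14F_{\mu\nu}F^{\mu\nu}-|(\partial-iqA)\psi|^2-m^2|\psi|^2\Big].
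\end{equation}
Here $\mathcal{U}_k$ is $k!$ times the $k$-th elementary symmetric polynomial of the eigenvalues of $\sqrt{g^{-1}f}$, and the reference metric is $f={\rm diag}(0,0,\delta_{ij})$. We assume $q>0$ and $m^2>-N^2/4$ throughout. For a static planar black brane we write
\begin{equation}
ds^2=-h(v)dt^2+\frac{dv^2}{F(v)}+r^2(v)\,dx^idx^i,\qquad A_t=\phi(v),\qquad\psi=\psi(v),
\label{ansatz}
\end{equation}
with $\psi$ real. Only the couplings with $k\leq\min(4,n)$ contribute. They enter through
\begin{equation}
\gamma_k=\frac{(n-1)!}{(n-k)!}\,m_g^2c_k,\qquad W(r)=N+\sum_k\frac{\gamma_k}{r^k}.
\end{equation}
We shall also need
\begin{equation}
\alpha(r)=\tfrac12rW'(r),\qquad\cA(r)=nW+\alpha,\qquad G(r)=r^{2n}\alpha,
\end{equation}
which satisfy $\cA'=r^{-2n}G'$. We write $\gamma\leq0$ when all couplings are non-positive. This is the sign for which momentum relaxes instead of growing \cite{vegh,dav}. For $\gamma\leq0$ we have $\alpha\geq0$, and $W$, $\cA$, $G$ are non-decreasing in $r$.

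\noindent Let a dot denote $d/dv$ and let $U=q^2\phi^2/h$. Up to a total derivative, the reduced Lagrangian is
\begin{equation}
r^n\sqrt{\frac hF}\left[F\Big(\frac{n\dot h\dot r}{hr}+\frac{n(n-1)\dot r^2}{r^2}+\frac{\dot\phi^2}{2h}-\dot\psi^2\Big)+nW+(U-m^2)\psi^2\right].
\end{equation}
The linear axion model \cite{aw} has the same reduced Lagrangian, with $\gamma_2<0$ as the only coupling. After varying, we choose the radial coordinate so that $\sqrt{-g}=1$, that is $F=r^{2n}h$. With the electric field $E=r^n\dot\phi$ and the flux $Q=r^nE$, the equations of motion read
\begin{eqnarray}
\frac{d}{dv}(F\dot\psi)&=&-(U-m^2)\psi,\label{sc}\\
\dot Q&=&2q^2\phi\psi^2/h,\label{mx}\\
\frac{d}{dv}\Big(\frac{F\dot r}{r}\Big)&=&W-\frac{E^2}{2n}-\frac{m^2\psi^2}{n},\label{e1}\\
\frac{d}{dv}\Big(\frac{\dot F}{2}-\frac{F\dot r}{r}\Big)&=&\cA+(U-m^2)\psi^2,\label{e2}\\
\frac{d}{dv}(r^n\dot r)&=&-\frac{r^{N}}{n}\Big(\dot\psi^2+\frac{U\psi^2}{F}\Big).\label{e3}
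\end{eqnarray}
The horizon is at $v=0$, $r=r_+>0$. There the fields are smooth, $h=\phi=0$ and $\dot h>0$. Outside it, $h$ and $r$ are positive. As $v\to\infty$ we require
\begin{equation}
r^n\dot r\to1,\qquad h/r^2\to1,\qquad Q\to Q_0\equiv(n-1)\rho,\qquad\psi\simeq\psi_+r^{-\Delta_+},
\label{bc}
\end{equation}
with the corresponding fall-off for $\dot\psi$. Here $\rho>0$ is the charge density and $\Delta_+=N/2+\sqrt{N^2/4+m^2}$. We call a solution hairy if $\psi_+\neq0$.

\noindent Eq.(\ref{e3}) shows that $r^n\dot r$ decreases to $1$, so $\dot r>0$ everywhere. Eq.(\ref{mx}) gives $d(Q\phi)/dv=E^2+2U\psi^2\geq0$. Hence $\phi^2$ is non-decreasing and $\phi$ has one sign. Since $\rho>0$, it follows that
\begin{equation}
\phi\geq0,\qquad0\leq Q\leq Q_0.
\label{Qb}
\end{equation}
Next we subtract $n$ times eq.(\ref{e1}) and $\frac12d(Q\phi)/dv$ from eq.(\ref{e2}). All terms containing $\psi$ cancel, and integration gives
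\begin{equation}
r^{2n}\frac{d}{dv}\Big(h-\frac{\phi^2}{2}\Big)=\dot F(0)+\frac{2F\dot r}{r}+2M>2M,\qquad M(v)\equiv\int_0^v\alpha\,dv.
\label{noe}
\end{equation}
In Einstein gravity $M=0$, and this is the known radially conserved charge \cite{gn}.

\noindent In the normal phase $\psi=0$, $r^n\dot r=1$ and $Q=Q_0$. The temperature is
\begin{equation}
4\pi T=r_+\Big[W(r_+)-\frac{Q_0^2}{2n\,r_+^{2n}}\Big].
\label{temp}
\end{equation}
For $\gamma\leq0$ the bracket has a single zero $r_0$, and $T$ increases from $0$ to $\infty$ for $r_+>r_0$. We define
\begin{equation}
E_0=\frac{Q_0}{r_0^n},\qquad A=\cA(r_0)=\frac{E_0^2}{2}+\alpha(r_0),\qquad\nu^2=\frac{q^2E_0^2}{A^2}-\frac{m^2}{A}-\frac14.
\label{nu}
\end{equation}
The $AdS_2$ throat has radius $A^{-1/2}$, and its BF bound is violated when $\nu^2>0$.

\noindent The probe limit is $q\to\infty$ at fixed $q\rho$ and $q\psi$. In this limit one drops the matter terms from eqs.(\ref{e1})-(\ref{e3}), (\ref{noe}), (\ref{temp}) and from $A$. Then $r_0$ is the zero of $W$, provided some coupling is negative.

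\section{Existence of the critical temperature ($T_c$) at given charge density ($\rho$)}

\noindent As usual, $T_c$ is defined by a nodeless static zero mode of eq.(\ref{sc}) in the normal phase. We put $T_c=0$ if there is none. Let
\begin{equation}
z=\frac{r_+}{r},\qquad y=z^{-N}-1=\frac{Nv}{r_+^N},\qquad\bar\gamma_k=\frac{\gamma_k}{r_+^k},\qquad\lambda=\frac{q\rho}{r_+^n},\qquad\epsilon=\frac{(n-1)^2\lambda^2}{2nq^2}.
\end{equation}
The right hand side of eq.(\ref{e1}) becomes the polynomial
\begin{equation}
P(z)=N+\sum_k\bar\gamma_kz^k-\epsilon z^{2n},\qquad\kappa\equiv P(1)=\frac{4\pi T}{r_+}.
\end{equation}
To any function $X(z)$ we associate
\begin{equation}
\widehat X(y)=N(1+y)\int_0^yX\big(z(y')\big)\,dy'.
\end{equation}
This map is linear and preserves inequalities. Eq.(\ref{e1}) gives $F=r_+^{2N}\widehat P/N^2$. Hence eq.(\ref{sc}) is the Euler-Lagrange equation of
\begin{equation}
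\cH[\psi]=\int_0^\infty\Big[\widehat P\,\psi_y^2+(m^2-U)\psi^2\Big]dy,\qquad U=\frac{\lambda^2N^2(1-z^{n-1})^2}{z^{2n}\widehat P}.
\label{form}
\end{equation}
We consider $\cH$ on functions with $\int[y(1+y)\psi_y^2+\psi^2]dy<\infty$. This excludes the logarithmic solution at the horizon and the source term at the boundary. Let $\sigma$ be the infimum of $\cH$ subject to $\int\psi^2dy=1$.

\noindent The potential $U$ is bounded, and $\widehat P\simeq N\kappa y$ near the horizon. At large $y$, $\widehat P\simeq N^2y^2$ and $U\to0$. The essential spectrum therefore starts at $N^2/4+m^2>0$. Any $\sigma\leq0$ is thus an isolated simple eigenvalue with a nodeless eigenfunction, and the transition is located at $\sigma=0$. The domain of $\cH$ does not depend on the parameters. So $\sigma$ is continuous in them, and near $\sigma=0$ its derivatives are given by first order perturbation theory \cite{kato}. We shall repeatedly use the Hardy inequality
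\begin{equation}
\int_0^\infty\Big(y^2\psi_y^2-\frac14\psi^2\Big)dy=\int_0^\infty\Big(y\psi_y+\frac12\psi\Big)^2dy\geq0.
\label{hardy}
\end{equation}

\noindent Now let $\gamma\leq0$ and fix $\rho$. Increasing $r_+$ raises $P$ and strictly lowers $U$ at each $y>0$. Hence $\sigma$ is non-decreasing in $T$, and strictly increasing wherever $\sigma\leq0$. Moreover, $P\geq\kappa$ gives $\widehat P\geq N\kappa y(1+y)$ and $U\leq N\lambda^2/\kappa$. Therefore
\begin{equation}
\sigma\geq\frac{N\kappa}{4}+m^2-\frac{N\lambda^2}{\kappa},
\end{equation}
which is positive at high temperature, where $\kappa\to N$ and $\lambda\to0$. It remains to find the sign of $\sigma$ at low temperature.

\noindent Suppose $\nu^2>0$. At $r_+=r_0$ one has $\widehat P=Ay^2+\mathcal{O}(y^3)$ and $U=q^2E_0^2/A+\mathcal{O}(y)$. Choose $0<\nu'<\nu$ and take $\psi=y^{-1/2}\sin[\nu'\ln(y/y_0)]$ on $y_0e^{-\pi/\nu'}\leq y\leq y_0$, and zero elsewhere. Then
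\begin{equation}
\frac{\cH[\psi]}{\int\psi^2dy}=A(\nu'^2-\nu^2)+\mathcal{O}(y_0),
\label{test}
\end{equation}
which is negative for small $y_0$. The support is compact and avoids the horizon, so the quotient stays negative for $r_+$ slightly above $r_0$.

\noindent Suppose instead $\nu^2\leq0$, and take any $r_+>r_0$. Eq.(\ref{e2}) with $\cA\geq A$ gives $F>Av^2$, that is $\widehat P>Ay^2$. Since $\dot\phi=Q_0r^{-2n}$ and $G\geq G(r_0)$, we also have $M\geq G(r_0)\phi/Q_0$. Integrating eq.(\ref{noe}) then gives
\begin{equation}
h\geq\Big(\frac12+\frac{G(r_0)}{Q_0^2}\Big)\phi^2=\frac{A}{E_0^2}\,\phi^2,
\end{equation}
so $U\leq q^2E_0^2/A$. By eq.(\ref{hardy}), $\cH[\psi]>-A\nu^2\int\psi^2dy\geq0$ for every non-zero $\psi$, and no zero mode exists. We have obtained the following.

\result{1}{Let $\gamma\leq0$, with $q$ finite, or in the probe limit with some $\gamma_k<0$. Then $T_c>0$ if and only if $\nu^2>0$, that is
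\begin{equation}
(d-3)^2q^2\rho^2>r_0^{2(d-2)}A\Big(m^2+\frac A4\Big).
\end{equation}
In that case $T_c$ is unique, and $\sigma<0$ exactly for $0<T<T_c$.}

\noindent For example, in the probe limit with $d=4$ and $m^2=0$, a transition occurs exactly when
\begin{equation}
q\rho>\frac{\sqrt D\,(\sqrt D-\gamma_1)}{24},\qquad D=\gamma_1^2-12\gamma_2.
\end{equation}
In the probe limit of Einstein gravity $\sigma$ depends only on $\lambda$ and vanishes at a single value $\lambda_E$, so there $T_c>0$ for all $\rho>0$.

\section{Dependence of the critical temperature on the couplings}

\noindent We first derive an exact formula for $\partial T_c/\partial\gamma_k$. Consider a transition point, and let $\psi$ be the zero mode with $\int\psi^2dy=1$. For a polynomial $B(z)$, define
\begin{equation}
\cI[B]=\int_0^\infty\widehat B\,\Big(\psi_y^2+\frac{U\psi^2}{\widehat P}\Big)dy+nm^2.
\end{equation}
Take any variation $\delta P$ accompanied by $\delta\lambda=n\lambda$. Then $\delta U=(2n-\widehat{\delta P}/\widehat P)U$ and $\delta\sigma=\int(\widehat{\delta P}\,\psi_y^2-\delta U\,\psi^2)dy$. Subtracting $n\cH[\psi]=0$, we get
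\begin{equation}
\delta\sigma=-\cI[nP-\delta P].
\label{hf}
\end{equation}
The variation $\delta r_+=-r_+$ at fixed $\rho$, $q$, $\gamma$ is of this kind, with $\delta P=zP'$. Let
\begin{equation}
C=4\pi\frac{\partial T}{\partial r_+}=P(1)-P'(1),\qquad B_0=nP-zP',\qquad B_k=B_0-Cz^k\quad(k\geq1).
\end{equation}
The sign of $C$ is that of the specific heat. We apply eq.(\ref{hf}) with and without the further change $\delta\gamma_k=Cr_+^k$. This gives $r_+\partial\sigma/\partial r_+=\cI[B_0]$ and $Cr_+^k\,\partial\sigma/\partial\gamma_k=\cI[B_0]-\cI[B_k]$. Differentiating eq.(\ref{temp}) along $\sigma=0$, we find, whenever $\cI[B_0]\neq0$,
\begin{equation}
\frac{\partial T_c}{\partial\gamma_k}\bigg|_{\rho,q}=\frac{r_+^{1-k}}{4\pi}\,\frac{\cI[B_k]}{\cI[B_0]}.
\label{slope}
\end{equation}

\noindent The sign of $\cI$ can be found without knowing $\psi$. Let $1\leq\ell\leq n$. Since $(1-z^j)/j$ decreases with $j$, we have $1-z^\ell\geq\frac{\ell}{2N}(1-z^{2N})$. The hat of $1-z^{2N}$ is exactly $Ny^2$. Hence eq.(\ref{hardy}) shows that, for $\theta\geq0$ and $B\not\equiv0$,
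\begin{equation}
B\geq n\theta(1-z^\ell)\ \ {\rm on}\ [0,1]\qquad\Longrightarrow\qquad\cI[B]>n\Big(m^2+\frac{\theta\ell}{8}\Big).
\label{key}
\end{equation}
For $\gamma\leq0$ we put $w_j=-\bar\gamma_j\geq0$. Then $N=\kappa+\sum w_j+\epsilon$ and $C=\kappa+\sum jw_j+2n\epsilon>0$, so $B_0\geq B_k$. Collecting terms, we obtain
\begin{equation}
B_k=\kappa(n-z^k)+\sum_jw_j\Big[(n-j)(1-z^j)+j(1-z^k)\Big]+n\epsilon\,(1-2z^k+z^{2n}).
\label{Bk}
\end{equation}
Note that $B_k(0)=nN$, so $B_k\not\equiv0$.

\noindent We shall say that $T_c$ increases with $\gamma_k$ if it is non-decreasing and $\partial T_c/\partial\gamma_k>0$ wherever $T_c>0$. On $\gamma\leq0$ the second property implies the first. Indeed, at fixed $T>0$ the condition $\sigma\leq0$ is closed, so $T_c$ cannot drop to zero as a coupling is raised.

\noindent Let us begin with the probe limit, $\epsilon=0$. Suppose that only a chosen set of couplings may be non-zero, and let $\ell$ be the smallest index in this set. For $k$ in the set, the coefficients of $\kappa$ and of each $w_j$ in eq.(\ref{Bk}) are at least $n(1-z^\ell)$. Hence $B_0\geq B_k\geq nN(1-z^\ell)$. By eqs.(\ref{slope}) and (\ref{key}), $T_c$ increases with $\gamma_k$ if $m^2\geq-\ell N/8$.

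\noindent This bound cannot be lowered. Let $m^2<-\ell N/8$ and keep only $\gamma_\ell$. The uncharged extremal brane has $\bar\gamma_\ell=-N$ and $A=\ell N/2$, so $\nu^2>0$ already at $\rho=0$. By eq.(\ref{test}), there is a number $\bar\gamma\in(-N,0)$ such that $\sigma<0$ at $\bar\gamma_\ell=\bar\gamma$, $\lambda=\epsilon=0$. Now fix $\rho$, take $r_+=(\gamma_\ell/\bar\gamma)^{1/\ell}$ and let $\gamma_\ell\to-\infty$. Then $\lambda,\epsilon\to0$, so eventually $\sigma<0$ and
\begin{equation}
T_c>\frac{r_+\kappa}{4\pi}\simeq\frac{N+\bar\gamma}{4\pi}\Big(\frac{\gamma_\ell}{\bar\gamma}\Big)^{1/\ell}\longrightarrow\infty.
\label{run}
\end{equation}
This argument applies at finite $q$ as well.

\noindent Couplings of either sign are handled, in the probe limit, by the identity
\begin{equation}
B_1=nN(1-z)+(n-1)\kappa z-\sum_{j\geq2}(n-j)\bar\gamma_j(z-z^j).
\end{equation}
It gives $B_0\geq B_k\geq B_1\geq nN(1-z)$ whenever
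\begin{equation}
C\geq0,\qquad(n-1)\kappa\geq\sum_{j\geq2}(n-j)\max(\bar\gamma_j,0).
\label{cond}
\end{equation}
The second condition is automatic in $d=4$. It is also automatic in any dimension if the couplings are all non-negative or all non-positive. We have thus proved the following.

\result{2}{Consider the probe limit at fixed charge density.\\
(a) On $\gamma\leq0$, $T_c$ increases with every coupling if and only if
\begin{equation}
m^2\geq-\frac{d-1}{8}.
\label{thr}
\end{equation}
If only a set of couplings with smallest index $\ell$ is allowed, the threshold is $-\ell(d-1)/8$. Below it, $T_c\to\infty$ as $\gamma_\ell\to-\infty$ with the other couplings zero.\\
(b) If eq.(\ref{thr}) holds, then for couplings of any sign $\partial T_c/\partial\gamma_k>0$ for all $k$ at every transition point satisfying eq.(\ref{cond}). In $d=4$ this includes all transitions on branes of positive specific heat.}

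\noindent In particular, under eq.(\ref{thr}) the probe $T_c$ can exceed its Einstein value only if some coupling is positive. Eq.(\ref{cond}) holds for all entries in Tables 1 and 2 of \cite{ppg} except two. These are $d=5$, $\bar c_3=-\bar c_1=1$, $\bar c_2=0.5$ and $1$, where $C=-2\bar c_2$ and the brane has negative specific heat.

\noindent The tables of \cite{ppg} vary $\bar c_k=c_k/r_+^k$ rather than $c_k$, and eq.(\ref{hf}) applies to that choice too. The variation $\delta P=\kappa z^k$, $\delta\lambda=n\lambda$ keeps $T/\rho^{1/n}$ fixed. Since $\sigma$ decreases with $\lambda$, the ratio $T_c/\rho^{1/n}$ grows with $\bar c_k$ when $\cI[nP-\kappa z^k]>0$. For $\gamma\leq0$ this holds under eq.(\ref{thr}), because $nP-\kappa z^k\geq nN(1-z)$. In $d=4$ it holds for either sign if $m^2\geq0$ and $C=3-\bar\gamma_2\geq0$, because $2P-\kappa z=\kappa z+2(1-z)(3-\bar\gamma_2z)$.

\noindent We now restore the backreaction, with $\gamma\leq0$. For $k=n$, which is available in $d=4,5,6$, the last term of eq.(\ref{Bk}) is the square $n\epsilon(1-z^n)^2$. Hence $B_0\geq B_n\geq0$, and $T_c$ increases with $\gamma_n$ for every $q$ if $m^2\geq0$.

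\noindent For general $k$ we use $1-2z^k+z^{2n}\geq(2-2n/\ell)(1-z^\ell)$. Eq.(\ref{key}) then applies with $\theta=N-(2n/\ell-1)\epsilon$, as long as this is non-negative. Since $P\leq N$, comparison of the forms (\ref{form}) gives $\lambda\leq\lambda_E$ at any transition point. Thus $\epsilon\leq(n-1)^2\lambda_E^2/(2nq^2)$, and $\theta\to N$ at large $q$ uniformly in the couplings.

\noindent To see where the law fails, we keep a single coupling $\gamma_k$. At extremality $w_k=N-\epsilon$ and $E_0^2=2n\epsilon$, so that
\begin{equation}
E_0^2=\frac{2n(2A-kN)}{2n-k}.
\label{EA}
\end{equation}
As $\gamma_k$ runs from $0$ to $-\infty$ at fixed $\rho$, $r_0$ grows without bound and $A$ decreases from $nN$ to $kN/2$. By Result 1, $T_c>0$ exactly when
\begin{equation}
p(A)\equiv4A^2\nu^2=\frac{8nq^2(2A-kN)}{2n-k}-4m^2A-A^2>0.
\label{pA}
\end{equation}
If $m^2>-nN/4$, we choose $2q^2=m^2+nN/4$. Then
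\begin{equation}
p(nN)=0,\qquad p'(nN)=\frac{4km^2-2nN(n-k)}{2n-k}.
\end{equation}
When this derivative is negative, $T_c$ vanishes at $\gamma_k=0$ but is positive for small negative $\gamma_k$. If $m^2\leq-nN/4$, the law already fails by eq.(\ref{run}). We collect these statements.

\result{3}{Let $\gamma\leq0$ and include the backreaction at fixed charge density.\\
(a) In $d=4,5,6$, $T_c$ increases with $\gamma_{d-2}$ for every $q$ if and only if $m^2\geq0$.\\
(b) If $m^2>-\ell(d-1)/8$, then $T_c$ increases with all the allowed couplings once $q$ exceeds a value depending only on $d$ and $m^2$.\\
(c) If $m^2<(d-1)(d-2)(d-2-k)/(2k)$, there is a charge $q$ for which $T_c$ does not increase with $\gamma_k$.}

\noindent For the axion model in $d=4$ the two thresholds are $m^2=-3/4$ and $m^2=0$. The non-monotonic curves of \cite{ag,kkp,bg} have $m^2=-2$. This lies below both thresholds, where eq.(\ref{run}) forces $T_c$ to grow at strong momentum relaxation. The dome of \cite{bg} has $\Delta_+=2.74$, or $m^2\approx-0.71$, and lies between them. For $m^2\geq0$, neither effect can occur at fixed $\rho$ for any charge.

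\section{Condensation at finite amplitude}

\noindent In this section we consider an arbitrary hairy solution with $\gamma\leq0$. The scalar may be large and may have nodes. The probe limit is simple. There eq.(\ref{Qb}) shows that $\phi$ lies below the normal phase potential with the same $T$ and $\rho$, strictly so when hair is present. Eq.(\ref{sc}) then gives $\cH[\psi]<0$, and hence $T<T_c$.

\noindent With backreaction the metric is unknown, and a different argument is needed. We treat Einstein gravity with any $m^2$, and massive gravity with $m^2\geq0$. In the first case $\cA=nN$. In the second, eq.(\ref{e1}) at the horizon gives $W(r_+)>0$. In both cases $\cA$ is positive and non-decreasing along the solution.

\noindent The main observation is that the scalar enters the Einstein equation (\ref{e2}) through the same combination $U-m^2$ as in its own equation (\ref{sc}). The latter gives
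\begin{equation}
(U-m^2)\psi^2=F\dot\psi^2-\frac{d}{dv}(F\psi\dot\psi).
\label{vir}
\end{equation}
Eq.(\ref{e2}) therefore integrates to
\begin{equation}
\frac{\dot F}{2}=\frac{\dot F(0)}{2}+\frac{F\dot r}{r}+\int_0^v\big(\cA+F\dot\psi^2\big)dv-F\psi\dot\psi.
\label{Fdot}
\end{equation}
The function $F\psi\dot\psi$ vanishes at $v=0$, and by eq.(\ref{bc}) it is negative at large $v$. Let $v_1\geq0$ be its last zero, and put $Y(v)=\int_{v_1}^v\cA\,dv$. For $v>v_1$, eq.(\ref{Fdot}) gives $\dot F>2Y$. Since $\cA$ is non-decreasing,
\begin{equation}
F>\int_{v_1}^v\frac{2Y\dot Y}{\cA}\,dv\geq\frac{Y^2}{\cA}.
\end{equation}
We now integrate eq.(\ref{vir}) from $v_1$ to infinity. All boundary terms vanish because $2\Delta_+>N$, and we obtain
\begin{equation}
\int_{v_1}^\infty\Big(U-m^2-\frac{\cA}{4}\Big)\psi^2dv>\int_{v_1}^\infty\Big(\frac{Y^2\dot\psi^2}{\cA}-\frac{\cA\psi^2}{4}\Big)dv=\int_{v_1}^\infty\frac{1}{\cA}\Big(Y\dot\psi+\frac{\cA\psi}{2}\Big)^2dv\geq0.
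\end{equation}
Thus every hairy solution has a point outside the horizon at which
\begin{equation}
U>m^2+\frac{\cA}{4}.
\label{point}
\end{equation}
In Einstein gravity, eq.(\ref{noe}) gives $h>\phi^2/2$, that is $U<2q^2$. Hence $2q^2>m^2+nN/4$. This is the condition $\nu^2>0$, since $A=nN$ and $E_0^2=2nN$.

\noindent In massive gravity a stronger bound on $U$ is required. Let $m^2\geq0$, let some $\gamma_k$ be negative, and let $r_*<r_+$ be the zero of $W$. For $s>r_*$ we define
\begin{equation}
Q_*(s)=s^n\sqrt{2nW(s)}.
\end{equation}
This is the flux of the extremal normal brane of radius $s$. It increases with $s$, and $Q_*(r_0)=Q_0$. We also define
\begin{equation}
\Theta=\max_{r_*<s\leq r_0}\frac{\sqrt{2nW(s)}}{\cA(s)}=\max_{0<\rho'\leq\rho}\frac{E_0(\rho')}{A(\rho')}.
\label{Theta}
\end{equation}
Let $r_p$ be the radius of a point where eq.(\ref{point}) holds. We put
\begin{equation}
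\tilde r=\min(r_p,r_0),\qquad\eta=\min_{r_*<s\leq\tilde r}\frac{G(s)}{Q_*(s)}>0.
\end{equation}
The minimum is attained at some $s_1$, because the ratio diverges at $r_*$.

\noindent We first show that $\phi\leq M/\eta$ for $r\leq r_p$. Eq.(\ref{e1}) gives
\begin{equation}
Z(v)\equiv\int_0^v\frac{Q_*^2-Q^2}{r^{2n}}\,dv=\frac{2nF\dot r}{r}+2m^2\int_0^v\psi^2dv\geq0.
\end{equation}
Using $Q_*-Q\geq(Q_*^2-Q^2)/(2Q_*)$ and integrating by parts, we find
\begin{equation}
\int_0^v\frac{Q_*-Q}{r^{2n}}\,dv\geq\frac{Z}{2Q_*}+\int_0^v\frac{Z\dot Q_*}{2Q_*^2}\,dv\geq0.
\end{equation}
Hence $\phi\leq\int_0^v(Q_*/G)\,\alpha\,dv\leq M/\eta$ on the part of the solution with $r\leq\tilde r$. On the part with $r_0<r\leq r_p$, eq.(\ref{Qb}) gives $\dot\phi\leq Q_0\alpha/G(r_0)\leq\alpha/\eta$, so the bound persists. Either part may be empty.

\noindent Next we bound $h$ at $r_p$. If $r_p\leq r_0$, we write eq.(\ref{noe}) as $d(h-\phi^2/2)/dv>2M\dot M/G$. Since $G$ is non-decreasing, this gives $h-\phi^2/2\geq M^2/G(r_p)$. If $r_p>r_0$, we use instead $2Mr^{-2n}\geq2\eta\phi\dot\phi/Q_0$. This gives $h-\phi^2/2\geq\eta\phi^2/Q_0$, and $1/Q_0\geq\eta/G(r_0)$ by the definition of $\eta$. In both cases, at $r_p$,
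\begin{equation}
\frac{h}{\phi^2}\geq\frac12+\frac{\eta^2}{G(\tilde r)}=\frac{J(\tilde r)}{\cA(\tilde r)},\qquad J(s)\equiv\cA(s)\Big(\frac12+\frac{\eta^2}{G(s)}\Big).
\label{hJ}
\end{equation}
From $\cA=s^{-2n}(Q_*^2/2+G)$ and $\cA'=s^{-2n}G'$ we get
\begin{equation}
J'(s)=\frac{G'}{2s^{2n}}\Big(1-\frac{\eta^2Q_*^2}{G^2}\Big)\geq0\qquad(r_*<s\leq\tilde r).
\end{equation}
At $s_1$ we have $\eta=G/Q_*$, so $J(s_1)=\cA^2(s_1)/(2nW(s_1))\geq\Theta^{-2}$. Therefore $J(\tilde r)\geq\Theta^{-2}$, and eq.(\ref{hJ}) yields $U\leq q^2\Theta^2\cA(\tilde r)$ at $r_p$. We insert this in eq.(\ref{point}) and divide by $\cA(\tilde r)$. Since $\cA(\tilde r)\leq\cA(r_p)$, $\cA(\tilde r)\leq A$ and $m^2\geq0$, we arrive at
\begin{equation}
q^2\Theta^2>\frac14+\frac{m^2}{A}.
\label{nohair}
\end{equation}

\noindent Eq.(\ref{nohair}) is the condition $\nu^2>0$ whenever the maximum in eq.(\ref{Theta}) occurs at $\rho'=\rho$. For a single coupling, $A$ increases with $\rho$. By eq.(\ref{EA}), $E_0^2/A^2$ increases with $A$ up to $A=kN$, where it equals $2n/[kN(2n-k)]$, and decreases afterwards. For $k=n$ the increasing range contains all densities. This completes the proof of the following.

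\result{4}{Suppose the backreacted equations have a hairy black brane of the form (\ref{ansatz}), with charge density $\rho$ and any temperature $T>0$.\\
(a) In Einstein gravity, $2q^2-m^2>(d-1)(d-2)/4$, that is $\nu^2>0$.\\
(b) In massive gravity with $\gamma\leq0$ and $m^2\geq0$, eq.(\ref{nohair}) holds. If $\gamma_{d-2}$ is the only coupling, this is again $\nu^2>0$.\\
(c) In massive gravity with $\gamma\leq0$ and $m^2=0$, $\nu^2>0$ at some density $\rho'\leq\rho$. For a single coupling $\gamma_k$ this requires
\begin{equation}
q^2>q_k^2\equiv\frac{k(d-1)(2d-4-k)}{8(d-2)}.
\end{equation}}

\noindent In case (a) and in the $\gamma_{d-2}$ model, hair is therefore excluded at all parameters for which Result 1 gives $T_c=0$. In case (c), hair is excluded up to the lowest density and the lowest charge at which a zero mode appears.

\noindent For $m^2=0$ and $k<d-2$, $q_k^2$ is smaller than the Einstein value $nN/8$. In the window $q_k^2<q^2\leq nN/8$, Einstein gravity has no hairy black brane. In the same window eq.(\ref{pA}) gives $p(kN)>0$, $p(kN/2)<0$ and $p(nN)\leq0$. Since $p$ is concave, massive gravity has $T_c>0$ on a bounded interval of negative $\gamma_k$. For example, for $d=4$, $k=1$ and $q^2=3/4$ the roots of $p$ are $A=2$ and $A=6$, which gives
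\begin{equation}
T_c>0\qquad\Longleftrightarrow\qquad0<\gamma_1^2<\frac{32}{3\sqrt3}\,\rho.
\end{equation}
Thus, for the scalar mass used in \cite{ppg}, backreaction can reverse the comparison with Einstein gravity found in the probe limit. The thresholds for $d=4,5$ are listed in Table \ref{tab1}.

\begin{table}[h!]
\caption{Exact thresholds for a single non-positive coupling $c_k$. In each dimension, the last value of $q_k^2$ is also the Einstein value.}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$&$k$&Probe $T_c$ increases with $c_k$&The law fails for&$q_k^2$\\
&&if and only if&some finite $q$ if&$(m^2=0)$\\
\hline
4&1&$m^2\geq-3/4\cdot1/2=-3/8$&$m^2<3$&$9/16$\\
4&2&$m^2\geq-3/4$&$m^2<0$&$3/4$\\
\hline
5&1&$m^2\geq-1/2$&$m^2<12$&$5/6$\\
5&2&$m^2\geq-1$&$m^2<3$&$4/3$\\
5&3&$m^2\geq-3/2$&$m^2<0$&$3/2$\\
\hline
\end{tabular}
\label{tab1}
\end{table}

\section{Conclusions}

\noindent In this paper we have replaced the variational evidence that $T_c$ grows with the massive gravity couplings by a proof, and we have found where the statement stops being true. For non-positive couplings the threshold is $m^2=-(d-1)/8$ in the probe limit, and $m^2=0$ for the coupling $c_{d-2}$ at arbitrary charge. We have shown that, for these couplings, the $AdS_2$ BF bound decides whether a critical temperature exists. In Einstein gravity, and in the $c_{d-2}$ model with $m^2\geq0$, the same bound excludes condensates of any amplitude. No first order transition to a homogeneous hairy brane can then occur beyond the quantum critical point. The $c_{d-2}$ model includes the four-dimensional linear axion model.

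\noindent Our analysis covers static homogeneous solutions in the standard quantization, with $m^2$ strictly above the $AdS_d$ BF bound. On the superconducting side we have proved the existence of the zero mode, but we have not constructed the nonlinear branch emerging from it; for spherical horizons in Einstein gravity this is done in \cite{zh2}. We have not treated the amplitude of the condensate or the conductivity. Two questions remain open: the backreacted no-hair statement in massive gravity with $m^2<0$, and the optimal mass threshold at arbitrary charge for $k<d-2$.

\end{document}
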